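# Symmetries of topological Fukaya categories with coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyckerhoff and Kapranov attached a 2-periodic dg-category $\mathscr F^{(S,M)}$ to every marked oriented surface. They showed that the mapping class group acts on it, and hence on $\mathscr F^{(S,M)}\otimes A$ for any coefficient category $A$. We prove a converse, for all stable marked surfaces and all proper connected coefficients. Up to explicit gauge transformations, every Morita equivalence $\mathscr F^{(S,M)}\otimes A\to\mathscr F^{(S',M')}\otimes B$ which respects the boundary comes from a diffeomorphism and an equivalence $A\simeq B$. For closed surfaces there is no condition on the equivalence. We also compute the resulting automorphism group.

**Contents.** Introduction · 1. Background on coefficient categories · 2. The orbit model · 3. The image of an arc · 4. Classification of equivalences · 5. Application: automorphism groups in examples

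## Introduction

Our aim is to find all symmetries of the topological Fukaya category of a surface with coefficients. We work with $\mathbb Z/2$-graded dg-categories over an algebraically closed field $k$ of any characteristic.

Let $(S,M)$ be a stable marked oriented surface in the sense of [DK], and let $M^\circ\subset M$ be its set of punctures, i.e., of interior marked points. The coFukaya category $\mathscr F^{(S,M)}$ is glued from one exact triangle for each triangle of a triangulation. By the main theorem of [DK], it is independent of the triangulation, and the mapping class group $\mathfrak G(S,M)$ acts on it. Each oriented arc $a$ gives an object of $\mathscr F^{(S,M)}$ and, for any dg-algebra $A$, a functor
$$a_A=a\otimes-:\ A\longrightarrow\mathscr F^{(S,M)}\otimes A.$$
The group $\mathfrak G(S,M)\times\operatorname{Aut}(A)$ acts on the target, where $\operatorname{Aut}$ denotes the group of Morita autoequivalences. There are further symmetries.

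**Example 0.1 (Twists).** The identification of two triangles along a common side $e$ can be changed by an automorphism of $e_A$. In particular, local systems with structure group $Z^\times$ act, where $Z=HH^0(A)$.

**Example 0.2 (Families at a puncture).** Turning around a puncture $x$ defines a central element $w_x$ of $\mathscr F^{(S,M)}$. Let $\chi$ be a family of autoequivalences of $A$ over the affine line, trivial at the origin. Substituting $w_x$ for the parameter gives an autoequivalence $\chi(w_x)$.

**Example 0.3 (Exchange of factors).** If $A=\mathscr F^{(S,M)}$, one can exchange the two tensor factors. This symmetry does not lie over any diffeomorphism of $S$.

The last example shows that some hypotheses are needed. We call $A$ *proper* if its cohomology is finite-dimensional. We call it *connected* if $HH^\bullet(A)$ is graded local with residue field $k$. For proper $A$ and $\operatorname{char}k\ne2$, this just says that $\operatorname{Perf}_A$ is nonzero and is not a product. An equivalence
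$$\Phi:\mathscr F^{(S,M)}\otimes A\longrightarrow\mathscr F^{(S',M')}\otimes B$$
*respects the boundary* if there are a bijection $b\mapsto b'$ between the boundary arcs and equivalences $\varphi_b:A\to B$ with $\Phi\circ b_A\cong b'_B\circ\varphi_b$. For closed surfaces this condition is empty.

**Theorem A.** *Let $A$ and $B$ be proper and connected, and let $\Phi$ be an equivalence which respects the boundary. Then there are an orientation preserving diffeomorphism $f:(S,M)\to(S',M')$ and an equivalence $\varphi:A\to B$ such that*
$$\prod_{x\in M'^\circ}\chi_x(w_x)\circ\Phi\ \cong\ (f\otimes\varphi)\circ\mathrm{Tw}$$
*for some families $\chi_x$ and some twist $\mathrm{Tw}$. For every arc $a$, the functor $\Phi$ maps the thick subcategory $\langle a\otimes A\rangle$ onto $\langle f(a)\otimes B\rangle$.*

Let $\operatorname{Aut}^\partial$ denote the group of autoequivalences which respect the boundary. Let $J(A)$ be the set of autoequivalences of $k(x)\otimes A$ of the form $\chi\circ\mathrm{sub}_\gamma$. Here $\chi$ is a family as in Example 0.2, and $\mathrm{sub}_\gamma$ is the substitution $x\mapsto\gamma x$ for an invertible polynomial $\gamma$ with coefficients in $Z$. The precise definition is in §1.2.

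**Theorem B.** *For $A$ proper and connected,*
$$\operatorname{Aut}^\partial(\mathscr F^{(S,M)}\otimes A)=\mathcal G\rtimes\bigl(\mathfrak G(S,M)\times\operatorname{Aut}(A)\bigr),$$
*and there is an exact sequence*
$$1\to H^1(S;Z^\times)\to\mathcal G\to\prod_{x\in M^\circ}\operatorname{Aut}(k(x)\otimes A).$$
*If $\partial S\ne\emptyset$, the image of the last map is $J(A)^{M^\circ}$. If $S$ is closed, it is the set of tuples in $J(A)^{M^\circ}$ with $\prod_x\gamma_x(0)=1$.*

Thus the action of [DK] is faithful and split for all such coefficients. For closed surfaces, the tensor product determines both of its factors.

The closest earlier result is due to Opper [O2], building on [O1]. He treats the $\mathbb Z$-graded categories of Haiden, Katzarkov and Kontsevich [HKK] with coefficients in the ground field. He shows that they determine the graded surface, and computes their derived Picard groups under assumptions on the characteristic. In that setting no boundary condition is needed. Chang and Wu [CW] study what these groups remember about the surface. In the 2-periodic setting, Auroux and Smith [AS] constructed a surjection from autoequivalences to mapping classes in positive genus, over a Novikov field. For closed unpunctured surfaces of genus at least two, Wu and Zhang [WZ] determined the derived Picard group. Categories with more general coefficients were constructed by Lurie [Lu] and Mamaev [Ma]. Kartal [Ka] showed that certain twisted coefficients on the punctured torus can be distinguished from constant ones. We consider only constant coefficients.

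The computations of autoequivalence groups just cited rest on a description of objects by curves. No such description is available for $\mathscr F^{(S,M)}\otimes A$. Instead, we lift the functor $\Phi\circ a_A$ through a tower of finite covers until its support becomes a disk. The tower argument is modelled on that of Papakyriakopoulos [Pa]. Lifting objects to covers by equivariance appears in [AS], following Seidel, and the passage from a connection to a grading appears in [KMV].

## 1. Background on coefficient categories

### 1.1. Connected algebras and symbols

A *functor* is a morphism in the Morita sense, i.e., a bimodule which is perfect over the target [To]. Tensor products are derived. We write $D(\mathcal C)$ for the derived category, and $\operatorname{Hom}$, $\operatorname{End}$ for the $\mathbb Z/2$-graded cohomology of $R\operatorname{Hom}$, $R\operatorname{End}$. We put $\mathcal C[x]=k[x]\otimes\mathcal C$ and $\mathcal C(x)=k(x)\otimes\mathcal C$. A functor out of $\mathcal C[x]$ is a functor out of $\mathcal C$ together with an even endomorphism. For a functor $P$ out of an algebra $A$, we write $|P|$ for the image of the free module $A$.

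We use two standard facts. An endomorphism of a perfect module which vanishes on cohomology is nilpotent. An element of $HH^0$ which vanishes on a set of generators is nilpotent on every perfect module.

Let $A$ be proper and connected, with cohomology $E$. Then $E$ has no nontrivial even central idempotents, and the maximal ideal of $HH^\bullet(A)$ maps to the radical of $E$. For a graded vector space $N$, put
$$N_A=\operatorname{Hom}_{A^{\rm op}\otimes A}(A,N\otimes A).$$
This equals $N\otimes HH^\bullet(A)$ if $A$ is smooth or $\dim N<\infty$. It is additive in $N$, so it preserves injections. An element of $N_A$ sends $1\in E$ to an element of $N\otimes E$ whose coefficients come from $HH^\bullet(A)$. Reducing them modulo the maximal ideal gives the *symbol*
$$\operatorname{sym}:N_A\to N,$$
which is left inverse to the inclusion $N\subset N_A$.

For objects $a,b$ of any dg-category we have $\operatorname{Hom}(a_A,b_A)=\operatorname{Hom}(a,b)_A$, and the symbol is multiplicative. An endomorphism of $a_A$ with symbol zero is nilpotent on $|a_A|$. Hence an endomorphism is invertible if and only if its symbol is, and idempotents with the same symbol are conjugate. If $N$ is a commutative algebra, then $N_A$ is graded commutative by the Eckmann–Hilton argument.

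### 1.2. Families over the affine line

Let $A,B$ be proper and connected. A functor $\psi:A\to B[x]$ has fibres $\psi_\lambda:A\to B$ for $\lambda\in k$. It also has a $k[x]$-linear extension $A[x]\to B[x]$, denoted by the same letter. If this extension is an equivalence, we call $\psi$ a *family*.

**Lemma 1.2.1.** *If $\psi:A[x]\to B[x]$ is $k[x]$-linear and fully faithful, and $|\psi|\otimes_{k[x]} k(x)$ generates $D(B(x))$, then $\psi$ is a family.*

*Proof.* Let $N\in D(B[x])$ be right orthogonal to $|\psi|$, and let $N_\lambda$ be its fibre at $\lambda$. Then $N_\lambda$ is also orthogonal to $|\psi|$. So is $N_\lambda[[x-\lambda]]$, as a limit of iterated extensions. Since $|\psi|$ is compact, so is $N_\lambda(\!(x-\lambda)\!)$. This last module is a $B(x)$-module, hence zero. Thus all $N_\lambda$ vanish. Then $N$ is itself a $B(x)$-module, so $N=0$. ∎

**Lemma 1.2.2.** *Two families which become isomorphic over $k(x)$ are isomorphic.*

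*Proof.* It suffices to treat a family $\psi:A\to A[x]$ which is trivial over $k(x)$. For $X,Y\in\operatorname{Perf}_A$, semicontinuity gives
$$\dim\operatorname{Hom}(Y,\psi_\lambda X)\ge\dim\operatorname{Hom}(Y,X).$$
The same inequality for $\psi^{-1}$, applied to $\psi_\lambda X$, shows that equality holds. Hence the $k[x]$-module $\operatorname{Hom}(Y,\psi X)$ is torsion free and surjects onto $\operatorname{Hom}(Y,\psi_\lambda X)$.

Take $X=A$ and $Y=\psi_\lambda A$. The identity of $Y$ lifts to a map $Y[x]\to|\psi|$ which is invertible near $\lambda$. Restricting to a general point gives $Y\cong A$. So $H^\bullet\psi$ is locally free of rank one as a right $E[x]$-module, and the left action identifies $E[x]$ with its endomorphism ring. Using the generic trivialization, glue it to $E\otimes\mathcal O_\infty$, where $\mathcal O_\infty$ is the local ring at infinity. The result is an invertible $E\otimes\mathcal O$-bimodule $\mathcal M$ on $\mathbb P^1$.

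Let $L$ be a simple graded $E$-module. Then $L\otimes_E\mathcal M$ is $\mathcal O$-flat and generically isomorphic to $L\otimes\mathcal O$, so it is $L\otimes\mathcal O(n_L)$ for some $n_L$. Tensoring with $\mathcal M$ preserves $\mathcal Ext$ sheaves. Thus $n_L=n_{L'}$ whenever $\operatorname{Ext}^1_E(L,L')\neq0$, and clearly $n_{\Sigma L}=n_L$. By connectedness, all $n_L$ have a common value $-n$. Then $\mathcal M(n)$ is an iterated extension of trivial vector bundles, hence trivial.

Let $N$ be the fibre of the map of bimodules $\psi\oplus(A\otimes x^n\mathcal O_\infty)\to A(x)$. Its cohomology is $H^0(\mathbb P^1,\mathcal M(n))$. So both $N[x]\to\psi$ and the evaluation $N\to A$ at infinity are quasi-isomorphisms. ∎

Let $W$ be a dg-category, $w\in HH^0(W)$, and $\chi:A\to A[x]$ a family. Let $\mu:W[x]\to W$ be the identity functor equipped with the endomorphism $w$. We define $\chi(w)$ as the composite
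$$W\otimes A\xrightarrow{\ W\otimes\chi\ }W[x]\otimes A\xrightarrow{\ \mu\otimes A\ }W\otimes A.$$

**Lemma 1.2.3.** *The functor $\chi(w)$ is an equivalence. It maps $\langle a\otimes A\rangle$ onto itself for every $a\in W$.*

*Proof.* The substitution $s:x\mapsto x+w$ is an autoequivalence of $W[x]$, and $\mu=\mathrm{ev}_0\circ s$. Put $\mathcal C=W\otimes A$ and $\Theta=(s\otimes A)(W\otimes\chi)$, an autoequivalence of $\mathcal C[x]$. Then $\chi(w)=\mathrm{ev}_0\circ\Theta|_{\mathcal C}$. For $P,Q\in\mathcal C$, the mapping complex between their images is therefore the cone of $\xi=\Theta^{-1}(x)$ acting on $R\operatorname{Hom}(P,Q)[x]$.

The functor $W\otimes\chi$ fixes $x$ and $w$, and $s(x-w)$ agrees with $x$ on generators. So $\xi-(x-w)$ is a nilpotent central element of $\operatorname{End}(P)[x]$. Its coefficients are then central and nilpotent. It follows that $\operatorname{Hom}(P,Q)[x]=\operatorname{Hom}(P,Q)[\xi]$, which proves that $\chi(w)$ is fully faithful.

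Finally, $\Theta$ maps $\langle a\otimes A[x]\rangle$ onto itself. This gives the second assertion and essential surjectivity. ∎

For an even unit $\gamma$ of $k[x]_A$, let $\mathrm{sub}_\gamma:A[x]\to A[x]$ be the inclusion of $A$ equipped with the endomorphism $\gamma x$. The symbol of $\gamma$ is a nonzero constant, so $\mathrm{sub}_\gamma$ is an equivalence.

**Definition 1.2.4.** The set $J(A)\subset\operatorname{Aut}(A(x))$ consists of the localizations of the functors $\chi\circ\mathrm{sub}_\gamma$, where $\chi$ is a family with $\chi_0\cong\mathrm{id}$.

An element of $J(A)$ determines $\chi$, by Lemma 1.2.2. It then determines $\gamma$, since $k(x)^0_A$ is commutative and contains $k[x]^0_A$.

## 2. The orbit model

### 2.1. Chords and angles

Put $\pi=\pi_1(S-M^\circ)$. A triangulation $\mathcal T$ lifts to the universal cover of $S-M^\circ$. The vertices of the lift form a cyclically ordered $\pi$-set $V$, independent of $\mathcal T$. A vertex $p$ over a puncture is a *cusp*. Its stabilizer is generated by an element $g_p$ which moves all other vertices counterclockwise. The remaining vertices have trivial stabilizers.

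For a finite cyclic ordinal $I$, let $\mathcal E^I=\operatorname{LF}(\mathcal Q^I)$ be the category of loop factorizations in the circular quiver on $I$ [DK, §2]. Let $\mathcal Q^V$ and $\mathcal E^V$ be the unions over all finite $I\subset V$. The nonzero objects of $\mathcal E^V$ are the *chords* $E_{pq}$, $p\ne q$, and $E_{qp}\cong\Sigma E_{pq}$. For $G\subset\pi$, let $W_G$ be the orbit category, with mapping complexes $\bigoplus_{g\in G}\mathcal E^V(a,gb)$. Put $W=W_\pi$. Related categories of cyclically ordered sets appear in [IT].

**Proposition 2.1.1.** *There is an equivalence $\mathscr F^{(S,M)}\simeq W$, compatible with diffeomorphisms.*

*Proof.* The lifted triangulation is an increasing union of triangulated polygons. By the 2-coSegal property [DK, §3.2], the homotopy colimit over a polygon with vertex set $I$ is $\mathcal E^I$. So the homotopy colimit over the lifted triangulation is $\mathcal E^V$. The homotopy colimit over $\mathcal T$ is its homotopy quotient by $\pi$, which is $W$. All the maps used come from inclusions of cyclic ordinals into $V$, so they commute with contractions of spanning graphs and with diffeomorphisms. ∎

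We now have two descriptions of a $W$-module $N$. It is a $\pi$-equivariant $\mathcal E^V$-module. It is also a surface Postnikov system: a collection of *stalks* $N_e=R\operatorname{Hom}(e,N)$, $e\in\mathcal T$, arranged in exact triangles.

Morphisms between chords are those of the root category of type $A$. The space $\operatorname{Hom}(a,b)$ is one-dimensional in the following cases, and zero otherwise:

1. $a$ and $b$ have the same endpoints;
2. $a$ and $b$ cross;
3. $a$ and $b$ share one endpoint, and $b$ follows $a$ counterclockwise around it.

We call the generator in case 3 an *angle*. Angles at the same vertex compose to angles. Angles $a\to b\to c$ at different ends of $b$ compose to zero, unless $a$ and $c$ cross.

An *immersed arc* is a $\pi$-orbit of chords. It is an arc if its chords do not cross. It has two half-edges. Once it is oriented, we call the first one even and the second one odd, and the parity of an angle is the sum of the parities of its half-edges. Let $\operatorname{Ang}(h,h')$ be the span of the angles from $h$ to $h'$. For immersed arcs we obtain the description familiar from [Bo, HKK]:
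$$\operatorname{Hom}_W(a,b)=\delta_{ab}\,k\ \oplus\ \bigoplus_{h,h'}\operatorname{Ang}(h,h')\ \oplus\ (\text{finitely many crossings}).\tag{2.1.2}$$
If $h$ lies at a puncture, let $t_h\in\operatorname{Ang}(h,h)$ be the full turn. For $h'$ at the same puncture, $\operatorname{Ang}(h,h')$ is free of rank one over $k[t_h]$. At a boundary point, it has dimension at most one.

### 2.2. Central elements

The following classes were studied in an $A_\infty$-model in [BK].

**Proposition 2.2.1.** *For each puncture $x$ there is a class $w_x\in HH^0(W)$ whose value on any arc $a$ is $\sum t_h$, the sum being over the half-edges of $a$ at $x$.*

*Proof.* Let $p$ be a cusp. The shortest counterclockwise paths $q\to g_pq$ form a natural transformation on $\mathcal Q^V$. It induces $\tau_p:\mathrm{id}\to g_p$ on $\mathcal E^V$. Write $\Delta_g$ for the bimodule of $g$. The $\tau_p$, for $p$ over $x$, form an equivariant map $\Delta_1\to\prod_p\Delta_{g_p}$.

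We claim that $\bigoplus_p\Delta_{g_p}\to\prod_p\Delta_{g_p}$ is a quasi-isomorphism. Only finitely many translates of one chord cross another. So it suffices to see that, for given vertices $q,r$, the equation $g_pq=r$ has finitely many solutions $p$. This is clear if $q$ is not a cusp or if $q=r$. Otherwise, the elements taking $q$ to $r$, if any, form a coset $\{gg_q^n\}$. Realize $\pi$ as a Fuchsian group in which the $g_p$ are parabolic. The trace of $gg_q^n$ is a nonconstant affine function of $n$, so the coset has at most two parabolic elements.

We obtain an equivariant morphism $\Delta_1\to\bigoplus_{g\in\pi}\Delta_g$, i.e., a class $w_x$. On a chord $\tilde a$ lifting an arc, $\tau_p$ is the full turn if $p\in\tilde a$. If $p\notin\tilde a$, then $\tilde a$ and $g_p\tilde a$ do not cross, and any angle between them is odd. So $\tau_p$ vanishes on $\tilde a$. ∎

Put $w=\sum_xw_x$. If $A$ is proper, (2.1.2) shows that morphism spaces between perfect $W\otimes A$-modules are finitely generated over $k[w]$.

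### 2.3. Fibres at marked points

For a boundary point $m\in M$, let $b_m$ be the boundary arc starting at $m$. Put $K_m=k$ and $\rho_mN=N_{b_m}$. For a puncture $x$, choose an oriented arc $e$ whose even half-edge $h$ lies at $x$. Put $K_x=k(x)$ and
$$\rho_xN=N_e\otimes_{k[t_h]}k(x),\qquad t_h\mapsto x.$$
Every angle at $x$ divides a power of a full turn, so $\rho_x$ does not depend on $e$. Note that its definition uses only the action of the stabilizer of one cusp. We write $\rho=(\rho_m)_{m\in M}$.

By §2.1, the fibre $\rho a$ of an immersed arc is a sum of two lines, one for each half-edge and of the same parity. The functor $\rho$ kills crossings, and it is injective on the span of identities and angles. For any arc $e$ and module $N$, the kernel of the map from $H^\bullet N_e$ to the fibres at the punctures where $e$ ends is the $k[w]$-torsion.

**Proposition 2.3.1.** *Let $A$ be proper. The functor $(\rho_x):D(W\otimes A)\to\prod_{x\in M^\circ}D(A(x))$ is the quotient by the localizing subcategory generated by the perfect objects with finite-dimensional endomorphism algebra.*

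*Proof.* These are the perfect objects killed by a nonzero polynomial in $w$. So the quotient is the localization $-\otimes_{k[w]}k(w)$. By (2.1.2), for $a,b\in\mathcal T$ we have $\operatorname{Hom}(a,b)\otimes_{k[w]}k(w)=\prod_x\operatorname{Hom}(\rho_xa,\rho_xb)$. ∎

## 3. The image of an arc

From now on $A$ and $B$ are proper and connected, and $\Phi:W\otimes A\to W'\otimes B$ is an equivalence which respects the boundary. Primes refer to $(S',M')$.

### 3.1. The induced equivalences of fibres

**Proposition 3.1.1.** *There are a bijection $m\mapsto m'$ from $M$ to $M'$, preserving punctures, and equivalences $\Phi_m:K_m\otimes A\to K_{m'}\otimes B$ with $\rho_{m'}\Phi\cong\Phi_m\rho_m$. For a puncture $x$, the symbol of $\Phi_x^{-1}(x')$ generates the field $k(x)$.*

*Proof.* At boundary points, take right adjoints in $\Phi b_A\cong b'_B\varphi_b$. By Proposition 2.3.1, $\Phi$ induces an equivalence $\prod A(x)\simeq\prod B(x')$. The symbol is a surjection $HH^0(A(x))\to k(x)$ whose kernel is the set of nonunits. So the factors are indecomposable and are matched bijectively, and $\Phi_x$ identifies the residue fields. ∎

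Fix an oriented arc $a$ of $(S,M)$, and put $P=\Phi\circ a_A$. We view $P$ as a $W'$-module with values in $A$-$B$-bimodules. Put $\Lambda=\operatorname{End}(a)$ and $\Lambda^\rho=\operatorname{End}(\rho a)$. Since $a$ has no self-crossings, $\rho$ gives an injection
$$\operatorname{End}(P)=\Lambda_A\ \hookrightarrow\ \Lambda^\rho_A=\operatorname{End}(\rho P).\tag{3.1.2}$$
We use these identifications to define symbols of endomorphisms of $P$ and $\rho P$.

The even part of $\Lambda^\rho$ is a product of two fields $K_1\times K_2$, one for each half-edge. The even part of $\Lambda$ is $R=O_1\times_kO_2$, where $O_i=k[t_i]$ at a puncture and $O_i=k$ at a boundary point.

### 3.2. Lifting to covers

A subgroup $G\subset\pi'$ of finite index defines a marked surface $S'_G\to S'$, possibly ramified at the punctures. Its coFukaya category is $W'_G$. Suppose that $P$ is induced from a $G$-equivariant module $Q$, so that $P=\bigoplus_{\pi'/G}gQ$. An *end* of $Q$ is a marked point $y$ of $S'_G$ with $\rho_yQ\ne0$.

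**Definition 3.2.1.** The pair $(G,Q)$ is a *lift* of $P$ if $S'_G\to S'$ is unramified at the ends of $Q$.

The object $|Q|$ is a summand of the restriction of $|P|$ to $G$, hence perfect. The algebra $\operatorname{End}(Q)$ embeds in $\operatorname{End}(P)$, and taking the $(Q,Q)$-block defines a retraction $\mathrm{pr}$. For a lift we have $\rho P=\bigoplus_y\rho_yQ$. If $\varepsilon_y$ are the corresponding projectors, then
$$\rho(\mathrm{pr}\,F)=\sum_y\varepsilon_y\,\rho(F)\,\varepsilon_y.\tag{3.2.2}$$
For $y$ running over the ends, the symbols of the $\varepsilon_y$ are nonzero orthogonal idempotents of $K_1\times K_2$. So *a lift has at most two ends*.

Let $\ell=\operatorname{char}k$ if this is positive, and $\ell=2$ otherwise.

**Proposition 3.2.3.** *Let $(G,Q)$ be a lift. Let $\alpha:G\to\mathbb Z$ be a surjection which vanishes on the stabilizers of the cusps over the ends of $Q$. Then $Q$ is induced from a lift whose group is $\ker(\alpha\bmod\ell)$.*

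*Proof. Step 1: a connection.* Let $L$ be the two-dimensional unipotent representation of $G$ defined by $\alpha$. The extension $0\to Q\to L\otimes Q\to Q\to0$ splits after applying any $\rho_y$. By (3.1.2), its class vanishes. We may take $Q$ cofibrant. A splitting then gives an even chain endomorphism $\nabla$ of the underlying nonequivariant module of $Q$, with
$$g\nabla g^{-1}=\nabla+\alpha(g),\qquad g\in G.$$
We are free to add to $\nabla$ an even equivariant chain endomorphism.

*Step 2: making $\nabla$ algebraic.* Let $y$ be a puncture end, and choose a cusp over it. Since $\nabla$ commutes with the stabilizer of this cusp, it induces an endomorphism $d_y$ of $\rho_yQ$. Another choice of cusp changes $d_y$ by an integer. Put $d_y=0$ at boundary ends, and $d=\bigoplus d_y\in\operatorname{End}^0(\rho P)$.

Let $w$ be the central element of $W'_G$. The operator $d_y$ preserves the image of a stalk $H^\bullet Q_e$ in $H^\bullet\rho_yQ$, which is a finitely generated $k[w]$-lattice. So $d$ satisfies a monic equation over $k[w]$ on cohomology. Since $\operatorname{sym}(w)\in R$, the element $\operatorname{sym}(d)$ is integral over $R$. Therefore it lies in $O_1\times O_2$.

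Choose $F\in R$ without constant term such that $\operatorname{sym}(d)-F\in k\times k$, and replace $\nabla$ by $\nabla-\mathrm{pr}\,F$. By (3.2.2), $\mathrm{pr}\,F$ has symbol $F$. So now $\operatorname{sym}(d)\in k\times k$, and $d$ is algebraic over $k$ on cohomology. The torsion of each $H^\bullet Q_e$ is finite-dimensional. By §2.3, $\nabla$ is therefore algebraic over $k$ on the cohomology of every stalk.

*Step 3: eigenspaces.* For $\lambda\in k$, let $Q^\lambda$ be the fibre of $Q\to Q[(\nabla-\lambda)^{-1}]$. By Step 2, the map $\bigoplus_\lambda Q^\lambda\to Q$ is an equivariant quasi-isomorphism. An element $g$ takes $Q^\lambda$ to $Q^{\lambda-\alpha(g)}$.

Choose a subset $I\subset k$, stable under $\ell\mathbb Z$, such that $k=\bigsqcup_{i\in\mathbb Z/\ell}(I+i)$. Then $Q$ is induced from $\bigoplus_{\lambda\in I}Q^\lambda$. The ends of this module lie over those of $Q$, where the new cover is unramified. ∎

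### 3.3. The top of the tower

**Theorem 3.3.1.** *There is a lift $(G,Q)$ with exactly two ends, and an arc $c$ in $S'_G$ joining them, such that $|Q|\in\langle c\otimes B\rangle$. Moreover, $R\operatorname{End}(c)$ is quasi-isomorphic to its cohomology $R'=O'_1\times_kO'_2$.*

*Proof. Step 1: a maximal lift.* Fix a triangulation of $S'$ and pull it back to all covers. The *support* of a lift is the subgraph $\Gamma$ of the dual graph formed by the edges $e$ with $Q_e\ne0$. It has the following properties.

- Its legs, i.e., its boundary edges, correspond to the boundary ends.
- It contains the cycle around each puncture end.
- Each triangle meeting it has valence 2 or 3 in it, by exactness.
- It is connected, because $R$, and hence $\operatorname{End}^0(P)$, has no nontrivial idempotents.

The number of edges of $\Gamma$ is bounded independently of the lift. Indeed, there are at most two puncture ends and they are unramified, so boundedly many arcs meet them. The cohomologies of the other stalks of $Q$ are independent subspaces of the torsion in the stalks of $P$, which is finite-dimensional. Choose a lift for which the number of edges is maximal. Let $s\le2$ be its number of puncture ends.

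*Step 2: the shape of the support.* We claim that $b_1(\Gamma)\le s$. Otherwise there is a surjection $H_1(\Gamma;\mathbb Z)\to\mathbb Z$ killing the cycles around the puncture ends. It extends to the whole dual graph, giving $\alpha:G\to\mathbb Z$. Proposition 3.2.3 provides a new lift, whose support $\Gamma_1$ surjects onto $\Gamma$. By maximality, this map is bijective on edges. It is also bijective on vertices, since a vertex with two preimages would have valence at least 4. So $\Gamma$ lifts to the cover defined by $\alpha\bmod\ell$. This contradicts the surjectivity of $\alpha$ on $H_1(\Gamma;\mathbb Z)$.

Glue the triangles meeting $\Gamma$ along the inner edges of $\Gamma$. This gives a marked surface $\Omega$ of genus $g$, with $\beta$ boundary components and $s'\ge s$ punctures. We have $2g+\beta+s'-1=b_1(\Gamma)\le s$. So either $\Omega$ is a disk with $s$ punctures, or $s=2$ and $\Omega=S'_G$ is a sphere with three punctures.

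There are exactly two ends. If $s=0$, then $\Gamma$ is a tree, so it has at least two legs. If $s=1$ and there is no leg, then $\Gamma$ is the cycle around the puncture, and every angle at the puncture acts invertibly. The stalks are then finitely generated $k[w]$-modules on which $w$ is invertible. They are therefore torsion, and the puncture is not an end.

Let $c$ be the arc in $\Omega$ joining the two ends, where a boundary end is represented by the initial vertex of its leg. If $\operatorname{Hom}(e,c)\ne0$, then $e$ crosses $c$, or meets $c$ at a puncture, or lies weakly between a leg and $c$ at a boundary point. In each case $e\in\Gamma$. So the representable module $c$ is supported on $\Gamma$. Consequently, so is the third term of the triangle
$$c\otimes_{R\operatorname{End}(c)}Q_c\longrightarrow Q\longrightarrow N,\qquad N_c=0.$$
Modules supported on $\Gamma$ are the same as modules on $\Omega$ which vanish on the boundary arcs other than the legs. As $|Q|$ is compact, it remains to show that $|Q|\to|N|$ is zero, and to compute $R\operatorname{End}(c)$.

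*Step 3: the case $s\le1$.* The arc $c$ cuts $\Omega$ into polygons, each having at most one leg among its sides. All sides of a polygon but one generate its category, so $N=0$. The algebra $R'$ is $k$ or $k[t]$. It is free, so $R\operatorname{End}(c)$ is formal.

*Step 4: the case $s=2$.* Retriangulate $\Omega$ so that the two ends lie in self-folded triangles whose inner edges $e_1,e_2$ do not cross $c$. The vanishing on the boundary identifies the stalks at the two enclosing loops. A module supported on $\Gamma$ is thus a module on the dumbbell graph: a $k[t_1]$-module, a $k[t_2]$-module, and an identification of their fibres at $0$. The module $c$ has stalks $k[t_1]$ and $k[t_2]$. Hence $R\operatorname{End}(c)\simeq k[t_1]\times_kk[t_2]$.

The dumbbell spans the sphere with three punctures. Comparing stalks, we see that $c$ corresponds to the arc joining the first two. Let $w_z$ be the central element of the third puncture. Consider the triangulation of this sphere by two triangles with common side $c$. The cones of both corners at $z$ are shifts of $c$, so $w_z$ is invertible on $N$.

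On the other hand, $w_z$ acts by zero on the cohomology of the fibres of $Q$ at its two ends. So its symbol vanishes, and it is nilpotent on $|Q|$. Therefore $|Q|\to|N|$ is zero. ∎

### 3.4. The coefficient of the arc

By Theorem 3.3.1 we can write $Q=c\otimes_{R'}U$ for a functor $U:A\to R'\otimes B$. The symbols of the two projectors $\varepsilon_y$ match the ends of $c$ with the half-edges of $a$. We number and orient $c$ accordingly. Put $U_i=U\otimes_{R'}O'_i$.

Suppose that the $i$th half-edge of $a$ lies at $m$. Since idempotents with the same symbol are conjugate, we have
$$U_i\otimes_{O_i'}K_{m'}\cong\Phi_m|_A.\tag{3.4.1}$$

**Proposition 3.4.2.** *For each puncture $x$ there is a unique family $\psi_x:A\to B[x']$ with generic fibre $\Phi_x|_A$. For every arc $a$ whose $i$th half-edge lies at $x$, we have $U_i\cong\psi_x$.*

*Proof.* The commutative algebra $R'$ acts on $Q$, and the symbol gives a homomorphism $R'\to R$. The image of the variable at a puncture end vanishes in the field belonging to the other end. At its own end it is a polynomial, which has degree one by Proposition 3.1.1. So $R'\to R$ is an isomorphism.

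The module $\operatorname{End}|Q|$ is the image of the $E$-linear projector $\mathrm{pr}$ on $\operatorname{End}|P|=\Lambda\otimes E$. It is therefore projective over $E$. By (3.2.2), its reduction modulo $\operatorname{rad}E$ is $R\otimes E/\operatorname{rad}E$. So the map of projective modules $R'\otimes E\to\operatorname{End}|Q|$ is bijective modulo a nilpotent ideal, hence bijective.

This says that the $R'$-linear extension of $U$ is fully faithful. By base change, so is the $O'_i$-linear extension of $U_i$. By (3.4.1) and Lemma 1.2.1, $U_i$ is a family. Uniqueness follows from Lemma 1.2.2. ∎

## 4. Classification of equivalences

### 4.1. The diffeomorphism

Let $\chi$ be a family with $\chi_0\cong\mathrm{id}$. Since $w_x$ vanishes on boundary arcs, $\chi(w_x)$ fixes all the functors $b_A$. The class induced by $w_x$ in $HH^0(k(y))=k(y)$ is the coordinate if $y=x$, and zero otherwise. Hence $\chi(w_x)$ induces the localization of $\chi$ on the fibre at $x$, and the identity on the other fibres.

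Put $\varphi_x=(\psi_x)_0$ at punctures and $\varphi_m=\Phi_m$ at boundary points. Define $\chi_{x'}=\varphi_x\psi_x^{-1}$ and
$$\Psi=\prod_{x'}\chi_{x'}(w_{x'})\circ\Phi,$$
where the product is taken in any fixed order. The families attached to $\Psi$ by Proposition 3.4.2 are the constant families $\varphi_x$.

**Proposition 4.1.1.** *All $\varphi_m$ are isomorphic to one equivalence $\varphi$. There is an orientation preserving diffeomorphism $f:(S,M)\to(S',M')$ such that $\Psi\circ a_A\cong f(a)_B\circ\varphi$ for all oriented arcs $a$.*

*Proof.* Apply §3 to $\Psi$ and an arc $a$ with endpoints $m_1,m_2$. Then $U_i\cong O'_i\otimes\varphi_{m_i}$, and $U$ is the fibre product of $U_1$ and $U_2$ over their common fibre at the origin. Hence $\varphi_{m_1}\cong\varphi_{m_2}$, and $U$ is constant. Since $S$ is connected, this proves the first assertion. It also gives
$$\Psi\circ a_A\cong a'_B\circ\varphi,$$
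where $a'$ is the oriented immersed arc covered by $c$. We identify $A$ with $B$ by $\varphi$.

Fix a triangulation $\mathcal T$. For $a,b\in\mathcal T$ we obtain isomorphisms $\theta:\operatorname{Hom}(a,b)_A\to\operatorname{Hom}(a',b')_A$ compatible with $\rho$. Since $\rho$ is injective on the source, the target contains no crossings. So the $a'$ are pairwise compatible arcs.

A morphism has symbol zero exactly when its image under $\rho$ lies in the radical. So $\theta$ induces an isomorphism of graded categories
$$\bar\theta:\operatorname{Hom}(a,b)\to\operatorname{Hom}(a',b'),$$
and likewise for the fibres. In particular, the arcs $a'$ are distinct.

Let $\varepsilon_h$ be the projector of $\rho a$ onto the line of a half-edge $h$. By (3.4.1), $\bar\theta$ takes $\varepsilon_h$ to the projector of the half-edge of $a'$ with the same parity. Now $\operatorname{Ang}(h_1,h_2)$ consists of those $F$ for which $\rho F=\varepsilon_{h_2}(\rho F)\varepsilon_{h_1}$. Further, $h_2$ immediately follows $h_1$ if and only if $\operatorname{Ang}(h_1,h_2)$ is not spanned by products of two angles. So the bijection of half-edges preserves the relation of immediate succession.

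Thus a triangulation of $S'$ has at least as many arcs as $\mathcal T$. Applying the same argument to $\Phi^{-1}$ gives equality. Hence the $a'$ form a triangulation with the same half-edges and corners as $\mathcal T$. This defines $f$, with $f(a)=a'$ for $a\in\mathcal T$.

Finally, the functor $a'_A$ determines the oriented arc $a'$. Indeed, the symbol of an isomorphism is an isomorphism in $W$, and distinct orbits of oriented chords are not isomorphic. So two triangulations related by a flip give diffeomorphisms which agree on their common oriented arcs, and hence are isotopic. Any two triangulations are connected by flips, and every arc belongs to one. ∎

### 4.2. Twists

Fix a triangulation $\mathcal T$, and a coorientation of each inner arc. The category $W\otimes A$ is a homotopy colimit over the dual graph. Let $\sigma_A$ be the canonical functor attached to a triangle $\sigma$.

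Given automorphisms $g_e$ of $e_A$ for the inner arcs, let $\mathrm{Tw}(g)$ be the endofunctor obtained by gluing the $\sigma_A$ along the $g_e$. Every endofunctor whose restrictions to the triangles are isomorphic to the $\sigma_A$ has this form. Two systems $g$ give isomorphic functors if and only if they differ by automorphisms of the $\sigma_A$.

**Proposition 4.2.1.** *The functor $(f\otimes\varphi)^{-1}\Psi$ is isomorphic to some $\mathrm{Tw}(g)$.*

*Proof.* We may assume that $f$ and $\varphi$ are identities. Each triangle has a corner $u:a\to b$, from a half-edge $h$ to a half-edge $h'$, with $a$ and $b$ distinct arcs. It suffices to show that the arrow $\theta(u)$ is isomorphic to $u$. Let $\bar h,\bar h'$ be the other half-edges of $a,b$.

The map $\bar\theta$ preserves $\operatorname{Ang}(h,h')$ and takes generators to generators. So the $(h,h')$-component $u'$ of $\theta(u)$ is $u$ composed with an automorphism of $a_A$. Every angle starting at $h$, or ending at $h'$, factors through $u$. Hence
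$$\theta(u)=(1+\beta')(u'+v)(1+\beta),$$
with $\beta\in\operatorname{Ang}(\bar h,h)_A$, $\beta'\in\operatorname{Ang}(h',\bar h')_A$ and $v\in\operatorname{Ang}(\bar h,\bar h')_A$. The outer factors are invertible.

Since $\rho(u)\varepsilon_{\bar h}=0$, the map $\rho(u'+v)$ kills an idempotent $\varepsilon$ with symbol $\varepsilon_{\bar h}$. Then $\rho(v)\,\varepsilon_{\bar h}\varepsilon\varepsilon_{\bar h}=0$. The element $\varepsilon_{\bar h}\varepsilon\varepsilon_{\bar h}$ is invertible on the line of $\bar h$, so $v=0$. ∎

*Proof of Theorem A.* The factorization is Proposition 4.2.1. The assertion about thick subcategories follows from Proposition 4.1.1 and Lemma 1.2.3. ∎

Call a system $g$ *diagonal* if $g_e=z_e\prod_h\gamma_h(t_h)$ for all $e$. Here $z_e\in Z^\times$, the product runs over the half-edges of $e$ at punctures, and $\gamma_h$ is an even unit of $k[x]_A$ with $\gamma_h(0)=1$. The $z_e$ define a class $z\in H^1(S-M^\circ;Z^\times)$. For a puncture $x$, put
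$$\gamma_x=z(\partial x)\prod_{h\text{ at }x}\gamma_h^{\pm1},$$
where $\partial x$ is the cycle around $x$ and the signs come from the coorientations.

**Proposition 4.2.2.**

(a) *Every twist is isomorphic to a diagonal one.*

(b) *A diagonal twist is an equivalence, and it induces $\mathrm{sub}_{\gamma_x}$ on the fibre at $x$.*

(c) *The diagonal twists with all $\gamma_x=1$ form, up to isomorphism, the group $H^1(S;Z^\times)$.*

*Proof.* Write a triangle as $a\xrightarrow{u_0}b\xrightarrow{u_2}c\xrightarrow{u_1}\Sigma a$. Let $c_1$ be the half-edge at which $u_1$ starts, and $c_2$ the half-edge at which $u_2$ ends. We use two kinds of automorphisms of $\sigma_A$.

(i) Any even $\beta\in\operatorname{Ang}(c_1,c_2)_A$ has the form $u_2\beta_0u_1$. Using $\beta_0$ as a homotopy, we get an automorphism with components $(1,1,1+\beta)$.

(ii) Suppose that $u_0$ is a corner from $h$ to $h'$ at a puncture, and let $\gamma$ be a unit with $\gamma(0)=1$. The pair $(\gamma(t_h),\gamma(t_{h'}))$ commutes with $u_0$, so it extends to an automorphism. Its third component $g_c$ satisfies $u_1g_c=u_1$ and $g_cu_2=u_2$. Hence $g_c-1\in\operatorname{Ang}(c_1,c_2)_A$, and by (i) we can arrange that $g_c=1$.

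(a) If $e$ is not a loop, every automorphism of $e_A$ is diagonal. If $e$ is a loop, write $g_e=g_0+\beta+\beta'$, where $\beta$ and $\beta'$ are the components from one half-edge to the other. Then $g_0$ has the same symbol as $g_e$, so it is invertible, and
$$(1-\beta g_0^{-1})\,g_e\,(1-g_0^{-1}\beta')=g_0-\beta g_0^{-1}\beta'$$
is diagonal. The two triangles adjacent to $e$ provide automorphisms of type (i) in opposite directions. After exchanging the names of $\beta$ and $\beta'$ if necessary, they absorb the two outer factors.

(b) The functor fixes the generators $e\otimes A$, and it is $E$-linear on their morphism spaces. Modulo $\operatorname{rad}E$, it multiplies each angle by a nonzero scalar. So it is an equivalence. Composing the corners around $x$, we see that it sends $t_h$ to $\gamma_x(t_h)t_h$.

(c) If $\gamma_x=1$, then $z(\partial x)=1$, and the $\gamma_h$ form a coboundary on the cycle around $x$. They can be removed by automorphisms of type (ii). We are left with a class $z$ which is trivial around all punctures, i.e., an element of $H^1(S;Z^\times)$. Composition of such twists multiplies the classes.

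The three components of an automorphism of $\sigma_A$ have the same constant term, as one sees by comparing the coefficients of the corners. So the isomorphism class of any diagonal twist determines $z$. ∎

### 4.3. The automorphism group

**Lemma 4.3.1.**

(a) *If $\langle a\otimes A\rangle=\langle b\otimes A\rangle$, then the arcs $a$ and $b$ agree up to orientation.*

(b) *A mapping class fixing all unoriented arcs is trivial, unless $(S,M)$ is the closed torus with one puncture.*

*Proof.* (a) The functors $\rho_m$ show that $a$ and $b$ have the same set of endpoints. Forgetting $A$ and the equivariance, we find that a chord $\tilde a$ over $a$ is generated by finitely many chords over $b$. Distinct connected components of the union of the chords over $b$ generate orthogonal subcategories. So one component $\mathfrak t$ suffices.

Each endpoint $p$ of $\tilde a$ is a vertex of $\mathfrak t$. To see this, apply $\operatorname{Hom}(E_{pq},-)$, where $q$ is the first vertex after $p$ among those of the finitely many chords involved. Thus $a$ lifts, with its endpoints on the lift of $b$, to the cover defined by the stabilizer of $\mathfrak t$. This cover is a collared neighborhood of $b$. It is a disk if $b$ has distinct endpoints, and an annulus if $b$ is a loop. In both cases $b$ is the only embedded arc with these endpoints.

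(b) A nontrivial such class preserves a triangulation and fixes none of its half-edges. So it reverses every arc. Then there is no boundary, and each triangle is carried to its neighbor across each of its three sides. Hence there are two triangles, whose sides appear in the same cyclic order. ∎

*Proof of Theorem B.* We first show that $\Phi\mapsto(f,\varphi)$ is a well-defined homomorphism.

Except on the once-punctured torus, Lemma 4.3.1 shows that $f$ is characterized by the equalities $\Phi\langle a\otimes A\rangle=\langle f(a)\otimes A\rangle$. So it is multiplicative.

On that torus, let $L_\lambda$ be the twist by $\lambda\in H^1(S;k^\times)$. It multiplies the morphisms of $W$ of degree $g\in\pi$ by $\lambda(g)$. It fixes $w$, so it commutes with all $\chi(w)$, as well as with diagonal twists and with $\operatorname{Aut}(A)$. Theorem A gives $\Phi L_\lambda\Phi^{-1}\cong L_{f_*\lambda}$. This characterizes $f\in SL_2(\mathbb Z)$ and shows that it is multiplicative.

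If there is a boundary arc $b$, then $\varphi=\varphi_b$ is clearly multiplicative. Otherwise choose a puncture $x$. By Theorem A and Proposition 4.2.2, $\Phi_x$ extends to an equivalence $\Theta:A[x]\to A[x']$ with two properties:

- $\mathrm{ev}_0\Theta\cong\varphi\,\mathrm{ev}_0$;
- $\Theta^{-1}(x')$ is a nonzero multiple of $x$ plus a class which is nilpotent on every perfect object.

Both properties are preserved under composition. The second implies that $\Theta|_A$ is a family, which must be $\psi_x$. The first then shows that $\varphi=(\psi_x)_0$ is multiplicative.

The map $(f,\varphi)\mapsto f\otimes\varphi$ is a section of our homomorphism. Let $\mathcal G$ be the kernel, and consider the map $\Phi\mapsto(\Phi_x)$ on $\mathcal G$. By Theorem A and Proposition 4.2.2, the elements of $\mathcal G$ are exactly the functors
$$\Phi=\Bigl(\prod_x\chi_x(w_x)\Bigr)^{-1}\circ\mathrm{Tw}(g),\qquad g\text{ diagonal},$$
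and $\Phi_x=\chi_x^{-1}\circ\mathrm{sub}_{\gamma_x}$.

If all $\Phi_x$ are trivial, then all $\chi_x$ and $\gamma_x$ are trivial, by the remark after Definition 1.2.4. So the kernel of $\Phi\mapsto(\Phi_x)$ is $H^1(S;Z^\times)$, by Proposition 4.2.2(c).

The $\chi_x$ and $\gamma_h$ can be chosen freely. The values $\gamma_x(0)=z(\partial x)$ are unconstrained if $\partial S\ne\emptyset$. If $S$ is closed, their only constraint is that their product is $1$. ∎

## 5. Application: automorphism groups in examples

### 5.1. Closed surfaces

**Corollary 5.1.1.** *Let $S,S'$ be closed, and let $A,B$ be proper and connected. Then $\mathscr F^{(S,M)}\otimes A\simeq\mathscr F^{(S',M')}\otimes B$ if and only if $(S,M)\cong(S',M')$ and $A\simeq B$.*

*Proof.* This is Theorem A, as there is no boundary. ∎

**Corollary 5.1.2.** *If $S$ is closed, then*
$$\operatorname{Aut}(\mathscr F^{(S,M)})\cong\bigl(H^1(S-M;k^\times)\rtimes\mathfrak G(S,M)\bigr)\times\mathbb Z/2.$$

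*Proof.* For $A=k$, all families and all units $\gamma$ are constant. So $\mathcal G$ consists of the twists by classes $z$. The group $\operatorname{Aut}(k)=\mathbb Z/2$ is generated by the shift, which is central. ∎

**Example 5.1.3.** Let $A$ be the Kronecker algebra, so that $\operatorname{Perf}_A$ is the 2-periodic category of perfect complexes on $\mathbb P^1$. Then $J(A)$ contains the kernel of $PGL_2(k[x])\to PGL_2(k)$. By Theorem B, its elements can be realized independently at each puncture. So local systems and constant autoequivalences of $A$ do not account for all symmetries lying over the identity of $S$.

### 5.2. Surfaces without punctures

**Corollary 5.2.1.** *If $M\subset\partial S$ and $A$ is proper and connected, then*
$$\operatorname{Aut}^\partial(\mathscr F^{(S,M)}\otimes A)\cong H^1\bigl(S;HH^0(A)^\times\bigr)\rtimes\bigl(\mathfrak G(S,M)\times\operatorname{Aut}(A)\bigr).$$

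*Proof.* This is Theorem B with $M^\circ=\emptyset$. ∎

### 5.3. The hypotheses

None of the three hypotheses of Theorem A can simply be omitted. For $A=k\times k$, one can apply different mapping classes to the two factors, so connectedness is needed.

For the other two, let $A=\mathscr F^{(S,M)}$ and choose an arc $a$ which does not generate it. Such an arc exists by Lemma 4.3.1. The exchange of factors takes $\langle a\otimes A\rangle$ to $\langle A\otimes a\rangle$, which is not of the form $\langle b\otimes A\rangle$. If $M\subset\partial S$, then $A$ is proper and connected, so the boundary condition is needed on every such surface. If $S$ is closed, then $A$ is indecomposable but not proper, so the theorem does not extend to all indecomposable coefficients.
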